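\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\om}{\omega}
\newcommand{\pp}{\partial}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\overline{\mathcal{D}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\re}{\operatorname{Re}}
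\newcommand{\im}{\operatorname{Im}}

\title{\bf The Radon transform between monogenic and slice monogenic functions on axially symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{clss}, Colombo, L\'avi\v cka, Sabadini and Sou\v cek use the Radon transform and its dual to relate generalized slice monogenic functions to monogenic functions that are entire or have one singular point. We find the sharp form of this relation for all compact connected axially symmetric subsets of $\mR^{n+1}$, $n\geq2$. If $K\subset\mC$ is the shadow of such a set and $G$ is the Green function of its complement, the answer is the convex set $\tK$ given by $x_0\in K$ and $|\ux|\sinh G(t)\leq|t-x_0|$ for all real $t$. Every function monogenic near $\tK$ is the dual Radon transform of a slice monogenic function defined near $K$. Every monogenic function whose Radon transform continues to the complement of $K$ continues to the complement of $\tK$. Both statements are optimal, and the radius of $\tK$ is twice the logarithmic capacity of $K$. We also determine the range of the dual Radon transform, and show that it is characterized by holomorphic extension to the natural complex domain exactly when $K$ is an ellipse.
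\end{abstract}

\section{Introduction}

Monogenic functions \cite{bds,dss} and slice monogenic functions \cite{css} extend holomorphic functions to higher dimensions in two different ways. Building on \cite{bls} and on the plane wave methods of Sommen \cite{sommen}, the authors of \cite{clss} connected the two theories in even and odd dimensions alike. They proved that the dual Radon transform maps the entire (generalized) slice monogenic functions onto the entire monogenic functions. They also described the image, under the Radon transform, of the monogenic functions on $\mR^{n+1}\setminus\{0\}$ that vanish at infinity. These theorems concern the whole space and a single point. The purpose of this paper is to find what replaces them on the sets used in slice analysis, the axially symmetric ones.

Later work on the dual Radon transform and on the related Fueter--Sce map \cite{ddg,xs,hsx} treats more general domains, but for monogenic functions of axial or partially axial type. Without such a symmetry there is a new difficulty. The function $(R-x_1-ix_2)^{-1}$ is harmonic near the closed unit ball for every $R>1$. However, it is a dual Radon transform of functions holomorphic near the closed unit disc only if $R>2$. Thus the function spaces on the two sides live on different sets, and one has to find out which sets correspond. For harmonic functions in $\mR^3$ this is the old question of where Whittaker's plane wave formula \cite{whittaker} is valid, see \cite{bergman,copson,gilbert}.

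We answer this question by an explicit formula. To the shadow $K\subset\mC$ of an axially symmetric set we attach a convex hull $\tK\subset\mR^{n+1}$, defined by the values on the real axis of the Green function of $\mC\setminus K$. Theorem A is a representation theorem for the dual Radon transform and Theorem B is a support theorem for the Radon transform. In both, $\tK$ is the optimal set. Theorem C shows that ellipses, and no other sets, allow a description of the range of the dual Radon transform by holomorphic extension. As an application, we obtain a monogenic functional calculus for arbitrary tuples of bounded operators, without the reality condition on the spectra assumed in \cite{jmp}. To our knowledge the three theorems are new already for harmonic functions in $\mR^3$. Sets without axial symmetry are not treated here.

Continuing a plane wave integral by moving its contour is a classical method of Bergman and Gilbert \cite{bergman,gilbert}, and our estimates are of Bernstein--Walsh type. The new point is the choice of the contour. After an expansion in Faber polynomials, the contour has to stay in the region where the Green function of $K$ exceeds that of a vertical segment. By the maximum principle, such a contour exists as soon as this region contains one real point.

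The paper is organized as follows. Section 2 contains the statements of Theorems A, B and C. Section 3 reduces slice monogenic functions to Faber series and collects what we need about the hull. Section 4 expands the Newton kernel in plane waves and proves Theorem A. Section 5 proves Theorem B and gives the functional calculus. Section 6 deals with the range of the dual Radon transform and proves Theorem C.

\section{Main results}

Throughout, $n\geq2$ and $\mR_n$ is the real Clifford algebra with generators $e_1,\dots,e_n$ and relations $e_ie_j+e_je_i=-2\delta_{ij}$. We write points of $\mR^{n+1}$ as $x=x_0+\ux$ with $\ux=\sum x_je_j$. An $\mR_n$-valued function $f$ is monogenic if $\cD f=0$, where
$$
\cD=\pp_{x_0}+\sum_{j=1}^ne_j\pp_{x_j},\qquad \cDb=\pp_{x_0}-\sum_{j=1}^ne_j\pp_{x_j},\qquad \cD\cDb=\cDb\cD=\Delta .
$$
The sphere $S^{n-1}$ of unit vectors $\om=\sum\om_je_j$ carries the invariant probability measure $d\om$. We identify $(x_0,p)\in\mR^2$ with $z=x_0+ip$, and put
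$$
x_\om=x_0+i(\ux,\om)\in\mC .
$$
The same notation is used for complex $x$ or $\om$, with $(\cdot,\cdot)$ extended bilinearly.

\begin{definition}[see \cite{clss}]
Let $U\subset\mC$ be open and symmetric about the real axis. A smooth function $\varphi:U\times S^{n-1}\to\mR_n$ is slice monogenic on $U$ if
$$(\pp_{x_0}+\om\pp_p)\varphi=0\quad\text{and}\quad\varphi(x_0,-p,-\om)=\varphi(x_0,p,\om).$$
\end{definition}

The dual Radon transform and the Radon transform are
$$
S[\varphi](x)=\int_{S^{n-1}}\varphi(x_0,(\ux,\om),\om)\,d\om,\qquad
R[f](x_0,p,\om)=\int_{(\ux,\om)=p}f(x_0,\ux)\,d\sigma(\ux).
$$
The first sends slice monogenic functions to monogenic ones, and the second acts in the opposite direction \cite{clss}.

\begin{definition}
A set $K\subset\mC$ is vertically convex if it contains the segment $[\bar z,z]$ whenever it contains $z$. We then put $[K]=\{x\in\mR^{n+1}:x_0+i|\ux|\in K\}$. We call $K$ admissible if it is compact, connected, vertically convex and has more than one point.
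\end{definition}

Let $X\subset\mR^{n+1}$ be compact, connected, invariant under rotations about the real axis, and not a point. Its shadow $K=\{x_\om:x\in X\}$ is admissible and independent of $\om$. To define $S[\varphi]$ on $X$ one needs $\varphi$ on $K$, and then $S[\varphi]$ is defined on all of $[K]\supset X$. So admissible sets cover the axially symmetric case.

Let $K$ be admissible, with $K\cap\mR=[a,b]$. Its complement in the Riemann sphere is simply connected. Let
$$
\Psi(w)=cw+c_0+c_1w^{-1}+\cdots,\qquad c>0,
$$
be the conformal map of $\{|w|>1\}$ onto $\mC\setminus K$, and let $\Phi=\Psi^{-1}$. The coefficients of $\Psi$ are real, and $c$ is the logarithmic capacity of $K$. The Green function $G=\log|\Phi|$, extended by $0$ on $K$, is continuous and subharmonic on $\mC$.

\begin{definition}
The hull of $K$ is the set
$$
\tK=\{x\in\mR^{n+1}:\ a\leq x_0\leq b,\ \ |\ux|\sinh G(t)\leq|t-x_0|\ \text{ for all }t\in\mR\}.
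$$
\end{definition}

The hull is compact and convex, and it contains $[K]$. If $K$ is the ellipse centred at $0$ with horizontal semi-axis $\alpha$ and vertical semi-axis $\beta$, then $\Psi(e^g)=\alpha\cosh g+\beta\sinh g$ and
$$\tK=\{x:\ x_0^2+\max(|\ux|-\beta,0)^2\leq\alpha^2\}.$$
In general, $\max_{\tK}|\ux|=2c$, see Corollary \ref{c-radius}. For instance, the hull of the cylinder $|x_0|\leq1$, $|\ux|\leq1$ has radius $\Gamma(1/4)^2\pi^{-3/2}\approx2.36$.

Let $\cS(K)$ be the right $\mR_n$-module of functions slice monogenic on some neighbourhood of $K$.

\begin{thmA}
Let $K$ be admissible. Every function monogenic in a neighbourhood of $\tK$ coincides near $[K]$ with $S[\varphi]$ for some $\varphi\in\cS(K)$.
Conversely, if $K'\supset K$ is admissible and every function monogenic in a neighbourhood of $[K']$ has such a representation, then $\tK\subset[K']$.
\end{thmA}

\begin{remark}{\rm
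Theorem A is proved in Section \ref{s-dual}. Corollary \ref{c-open} gives a version for open sets, which contains the surjectivity statement of \cite[Theorem A]{clss}.}
\end{remark}

Let $f$ be monogenic outside a ball and vanish at infinity. Then $f=O(|x|^{-n})$, so $R[f]$ is defined for large $|z|$. We denote by $\cM_\infty(K)$ the module of those $f$ for which $R[f]$ continues to a slice monogenic function on $\mC\setminus K$.

\begin{thmB}
Let $K$ be admissible. Every $f\in\cM_\infty(K)$ continues to a monogenic function on $\mR^{n+1}\setminus\tK$.
Conversely, if $K'\supset K$ is admissible and every $f\in\cM_\infty(K)$ continues to $\mR^{n+1}\setminus[K']$, then $\tK\subset[K']$.
\end{thmB}

\begin{remark}{\rm
Theorem B is proved in Section \ref{s-radon}. Its counterpart for noncommuting operators is Corollary \ref{c-calculus}.}
\end{remark}

For the third result, consider the compact set
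$$
\hK=\{\xi\in\mC^{n+1}:\ \xi_\om\in K\ \text{ for all }\om\in S^{n-1}\},
$$
whose real points form $[K]$. Let $\cM(\hK)$ be the module of monogenic germs at $[K]$ that are restrictions of functions holomorphic near $\hK$. Every $S[\varphi]$ with $\varphi\in\cS(K)$ belongs to $\cM(\hK)$, and no larger set has this property, see Section \ref{s-range}.

\begin{thmC}
Let $K$ be admissible. Then $S$ maps $\cS(K)$ onto $\cM(\hK)$ if and only if $K$ is a filled ellipse or a segment.
\end{thmC}

\begin{remark}{\rm
Theorem C is proved in Section \ref{s-range}. For an arbitrary admissible set, the range of $S$ is described by series expansions in Proposition \ref{p-range}.}
\end{remark}

\section{Function spaces}

From now on $K$ is a fixed admissible set. We allow values in $\mC_n=\mC\otimes\mR_n$, where $i$ commutes with each $e_j$. Since $\cD$, $S$, $R$ and the slice monogenic equation are real, the results for $\mR_n$-valued functions follow by taking real and imaginary parts.

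\subsection{Slice monogenic functions}

Let $\cH(K)$ be the space of smooth $\mC_n$-valued functions $\psi(z,\om)$ that are defined and holomorphic for $z$ in a neighbourhood of $K$. The Whittaker integral
$$
W[\psi](x)=\int_{S^{n-1}}\psi(x_\om,\om)\,d\om
$$
is harmonic near $[K]$. For any smooth $\chi(z,\om)$ holomorphic in $z$, put
\begin{equation}\label{sharp}
\chi^\sharp(x_0,p,\om)=\tfrac12(1-i\om)\chi(z,\om)+\tfrac12(1+i\om)\chi(\bar z,-\om).
\end{equation}
Since $(1+i\om)(1-i\om)=0$, this function is slice monogenic. Moreover, $S[\chi^\sharp]=W[(1-i\om)\chi]$.

\begin{lemma}\label{l-reduction}
(a) If $\varphi\in\cS(K)$, then $(1-i\om)\varphi\in\cH(K)$ and $S[\varphi]=W[(1-i\om)\varphi]$.\\
(b) If $\psi\in\cH(K)$, then $\cDb W[\psi]=S[(\pp_z\psi)^\sharp]$.\\
(c) Every monogenic function on an open set has the form $\cDb u$ with $u$ harmonic.
\end{lemma}

\begin{proof}
For (a), note that $(1-i\om)\om=i(1-i\om)$, and that $S[\om\varphi]=0$ because $\om\varphi$ is odd in $(p,\om)$. For (b), differentiation under the integral gives $\cDb W[\psi]=W[(1-i\om)\pp_z\psi]$. For (c), solve $\Delta v=f$ and take $u=\cD v$.
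\end{proof}

\subsection{Faber expansions}

Put $K_\varepsilon=\{G\leq\varepsilon\}$ and $E_j=\Phi'\Phi^{-j-1}$. We use the following standard facts about the Faber polynomials $F_j$ of $K$, see \cite{suetin}. The polynomial $F_j$ has degree $j$ and leading coefficient $c^{-j}$, and $|F_j|\leq C_\varepsilon e^{2\varepsilon j}$ on $K_\varepsilon$. Locally uniformly for $G(z)<G(s)$,
\begin{equation}\label{faber}
\frac1{s-z}=\sum_{j=0}^\infty F_j(z)E_j(s).
\end{equation}
A function $h$ holomorphic near $K_\varepsilon$ equals $\sum a_j(h)F_j$ in the interior of $K_\varepsilon$, where
\begin{equation}\label{coeff}
a_j(h)=\frac1{2\pi i}\int_{|w|=e^\varepsilon}h(\Psi(w))\,\frac{dw}{w^{j+1}},\qquad a_j(F_k)=\delta_{jk}.
\end{equation}

Let $d_k$ be the dimension of the space of spherical harmonics of degree $k$ on $S^{n-1}$. Let $P_k$ be the corresponding Gegenbauer polynomial with $P_k(1)=1$, so that $|P_k|\leq1$ on $[-1,1]$. The orthogonal projection $\Pi_j$ onto the polynomials of degree at most $j$ has the kernel
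$$
\Pi_j(\om,\om')=\sum_{k\leq j}d_kP_k((\om,\om')),\qquad|\Pi_j(\om,\om')|\leq C(j+1)^{n-1}.
$$
We also recall that a trigonometric polynomial $T$ of degree at most $k$ satisfies
\begin{equation}\label{trig}
|T(\theta)|\leq e^{k|\im\theta|}\max_{\mR}|T|,\qquad\theta\in\mC .
\end{equation}

By a \emph{coefficient sequence} we mean a sequence of polynomials $q_j$ on $S^{n-1}$ such that $\deg q_j\leq j$ and $|q_j|\leq Ce^{-\delta j}$ for some $C,\delta>0$.

\begin{lemma}\label{l-faber}
A germ $u$ at $[K]$ equals $W[\psi]$ for some $\psi\in\cH(K)$ if and only if
\begin{equation}\label{expansion}
u=\sum_{j=0}^\infty W[F_jq_j]
\end{equation}
for a coefficient sequence $(q_j)$. This sequence is determined by $u$.
\end{lemma}

\begin{proof}
If $(q_j)$ is a coefficient sequence, then $\sum F_j(z)q_j(\om)$ belongs to $\cH(K)$, because the derivatives of $q_j$ of order $m$ are bounded by $C_m(j+1)^m\max|q_j|$. Conversely, expand $\psi\in\cH(K)$ as $\sum F_j(z)a_j(\om)$. By \eqref{coeff}, the $a_j$ decay geometrically. As $F_j(x_\om)$ is a polynomial of degree at most $j$ in $\om$, we have $W[F_ja_j]=W[F_j\Pi_ja_j]$. So we can take $q_j=\Pi_ja_j$.

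For a homogeneous polynomial $Y$ of degree $k$ on $\mR^n$, differentiation under the integral gives
\begin{equation}\label{axis}
\big(Y(\pp_{x_1},\dots,\pp_{x_n})W[\psi]\big)(x_0,0)=i^k\pp_{x_0}^k\int_{S^{n-1}}\psi(x_0,\om)Y(\om)\,d\om .
\end{equation}
Suppose that $u=0$ in \eqref{expansion}, and let $Y$ be harmonic. By \eqref{axis}, the function $\sum_jF_j\int q_jY\,d\om$ is a polynomial of degree less than $k$. Hence $\int q_jY\,d\om=0$ for $j\geq k$. The same holds for $j<k$, since $\deg q_j\leq j$. Thus all $q_j$ vanish.
\end{proof}

\subsection{The hull}

The map $g\mapsto\Psi(e^g)$ is the inverse of $G$ on $(b,\infty)$, and $g\mapsto\Psi(-e^g)$ is its inverse on $(-\infty,a)$. Therefore $\tK$ is given by the inequalities
\begin{equation}\label{hull}
\pm x_0+|\ux|\sinh g\leq\pm\Psi(\pm e^g),\qquad g>0,
\end{equation}
with both choices of the sign. Indeed, $a\leq x_0\leq b$ follows on letting $g\to0$. In particular, $\tK$ is closed and convex. Letting $g\to\infty$, we get $|\ux|\leq2c$ on $\tK$.

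If $x\in[K]$ and $r=|\ux|>0$, then $K$ contains the segment with endpoints $x_0\pm ir$. The Green function of this segment at a real point $t$ is $\operatorname{arsinh}(|t-x_0|/r)$, and it dominates $G(t)$. Hence $[K]\subset\tK$.

By \eqref{hull}, the affine functions
$$
\ell_g^\pm(x)=\pm x_0+x_2\sinh g\mp\Psi(\pm e^g)
$$
are nonpositive on $\tK$.

\begin{lemma}\label{l-exposed}
Let $K'\supset K$ be admissible. If each of the functions $\ell_g^\pm$, $g>0$, has a zero in $\tK\cap[K']$, then $\tK\subset[K']$.
\end{lemma}

\begin{proof}
If $a=b$, then $K$ is a vertical segment and $\tK=[K]$. So let $a<b$, and fix $x_0\in(a,b)$ with $x_0\neq c_0$. The section of $\tK$ at $x_0$ is a ball $|\ux|\leq\rho$. Its radius is the infimum, over $g>0$ and both signs, of
$$
\pm\frac{\Psi(\pm e^g)-x_0}{\sinh g}=2c\pm2(c_0-x_0)e^{-g}+O(e^{-2g})\qquad(g\to\infty).
$$
These quotients tend to infinity as $g\to0$, and one of them is less than $2c$ for large $g$. So the infimum is attained at some $g$, say with the upper sign. Then $x^*=x_0+\rho e_2$ is a zero of $\ell_g^+$ in $\tK$.

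Let $y\in\tK$ be any zero of $\ell_g^+$. By \eqref{hull}, $y_2=|\uy|$. The function $s\mapsto\ell_s^+(y)$ has a maximum at $s=g$, whence $y_2\cosh g=e^g\Psi'(e^g)$. This determines $y_2$, and then $y_0$. Thus $y=x^*$, and so $x^*\in[K']$. Since $K'$ is vertically convex, the whole section lies in $[K']$. The union of the sections considered is dense in the convex set $\tK$.
\end{proof}

\section{The dual Radon transform}\label{s-dual}

Let $N(x)=|x|^{1-n}$ be the Newton kernel. Our main task is to expand $N(\cdot-y)$ in the form \eqref{expansion} for every $y\notin\tK$. We first construct the contour that will be used.

For $y_0\in\mR$ and $r>0$, put $z(\theta)=y_0+ir\cos\theta$, so that
$$
z(\sigma+i\tau)=y_0+r\sin\sigma\sinh\tau+ir\cos\sigma\cosh\tau .
$$
This function maps the interior of the half-strip
$$\Sigma=\{\theta:\ |\re\theta|\leq\pi/2,\ \im\theta\geq0\}$$
conformally onto the upper half-plane slit along $[y_0,y_0+ir]$. The reflections of $\theta$ in the lines $\re\theta=\pm\pi/2$ change $z(\theta)$ to its conjugate.

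We call a polygonal path $\gamma$ in $\Sigma$ \emph{allowed} if it avoids the set $T=\{\theta\in\mC:z(\theta)\in K\}$ and joins $0$ to a point $\theta^*$ with $\re\theta^*=\pi/2$ and $z(\theta^*)>b$.

\begin{lemma}\label{l-path}
Suppose that $y_0+r\sinh G(t)>t$ for some $t>b$. Then there is an allowed path on which $G(z(\theta))>\im\theta$.
\end{lemma}

\begin{proof}
If $y_0>b$, take the segment $[0,\pi/2]$. Let $y_0\leq b$. Define $\tau>0$ by $y_0+r\sinh\tau=t$, and put $\theta^*=\pi/2+i\tau$. Then $z(\theta^*)=t$ and $\tau<G(t)$. The function
$$h(\theta)=G(z(\theta))-\im\theta$$
is continuous, subharmonic and bounded above in the closed upper half-plane, and $h(\theta^*)>0$. Let $U$ be the component of $\theta^*$ in the subset $\{h>0\}$ of this closed half-plane.

Suppose that $U$ does not meet the real axis. The function equal to $h$ on $U$ and to $0$ elsewhere is then bounded, subharmonic and zero on the real axis. By the maximum principle it is nonpositive, which is false at $\theta^*$.

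Hence a polygonal path in $U$ joins $\theta^*$ to a real point $\theta_1$. Since $h$ is invariant under the reflections in the lines $\re\theta=\pm\pi/2$, we can fold this path into $\Sigma$. The point $z(\theta_1)=y_0+ir\cos\theta_1$ is not in $K$. By vertical convexity, neither is $z(\theta)$ for real $\theta$ between $\theta_1$ and $0$, so $h>0$ on this segment. We have joined $0$ to $\theta^*$ in $\Sigma\cap\{h>0\}$, and this set does not meet $T$.
\end{proof}

\begin{proposition}\label{p-kernel}
There are functions $q_j(\om,y)$, polynomial of degree at most $j$ in $\om$ and harmonic in $y\in\mR^{n+1}\setminus\tK$, with the following properties.\\
(a) For each compact set $L$ disjoint from $\tK$, there are $C,\delta>0$ and a neighbourhood $U$ of $[K]$ such that, for $y\in L$ and $x\in U$, we have $|q_j(\om,y)|\leq Ce^{-\delta j}$ and
\begin{equation}\label{kernel}
N(x-y)=\sum_{j=0}^\infty\int_{S^{n-1}}F_j(x_\om)\,q_j(\om,y)\,d\om .
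\end{equation}
(b) For each bounded set $B\subset\mR^{n+1}$, the expansion \eqref{kernel} holds uniformly in $x\in B$ when $y_0$ is large enough.
\end{proposition}

\begin{proof}
(i) We begin with the half-space $y_0>b$. Laplace's formula says that $N(x)=\int(x_\om)^{1-n}d\om$ for $x_0>0$. (Both sides are harmonic and axially symmetric, and they agree on the axis.) Differentiating \eqref{faber} $n-2$ times in $s$, we obtain
$$
(s-z)^{1-n}=\sum_jF_j(z)\beta_j(s),\qquad\beta_j=\frac{(-1)^n}{(n-2)!}E_j^{(n-2)} .
$$
On compact subsets of $\mC\setminus K$,
\begin{equation}\label{beta}
|\beta_j(s)|\leq C(j+1)^{n-2}e^{-jG(s)} .
\end{equation}
For $y_0>b$ define
$$
q_j(\om,y)=\int_{S^{n-1}}\Pi_j(\om,\om')\,\beta_j(y_{\om'})\,d\om' .
$$
These functions are harmonic in $y$. By \eqref{beta}, they decay geometrically in $j$, locally uniformly in $y$. If $x\in B$ and $y_0$ is large, then
$$
N(x-y)=\int(y_\om-x_\om)^{1-n}d\om=\sum_j\int F_j(x_\om)\beta_j(y_\om)\,d\om .
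$$
Since $F_j(x_\om)$ has degree at most $j$ in $\om$, we may replace $\beta_j(y_\om)$ by $q_j(\om,y)$. This proves (b).

For $r=|\uy|>0$, the Funk--Hecke formula gives
\begin{equation}\label{modes}
q_j(\om,y)=\sum_{k\leq j}d_kP_k\big((\om,\uy)/r\big)B_{jk}(y_0,r),
\end{equation}
where, with a constant $\kappa_n$ depending only on $n$,
\begin{equation}\label{Bjk}
B_{jk}(y_0,r)=\kappa_n\int_0^\pi\beta_j(z(\theta))P_k(\cos\theta)\sin^{n-2}\theta\,d\theta .
\end{equation}

\medskip\noindent
(ii) Next we continue $q_j$ to
$$O^+=\{y:\ y_0+|\uy|\sinh G(t)>t\ \text{ for some }t>b\}.$$
This set contains $\{y_0>b\}$. It is a union of open half-spaces meeting $\{y_0>b\}$, so it is connected. Its points on the real axis satisfy $y_0>b$.

Let $y\in O^+$ and $r=|\uy|>0$. Given an allowed path $\gamma$, let $\Gamma$ be the path from $0$ to $\pi$ formed by $\gamma$ and by its mirror image in the line $\re\theta=\pi/2$, run backwards. We define $B_{jk}(y_0,r)$ by integrating along $\Gamma$ in \eqref{Bjk}. The integrand is holomorphic off $T$.

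We check that the result does not depend on $\gamma$. Moving the endpoint $\theta^*$ along the line $\re\theta=\pi/2$ has no effect, because the added segment and its mirror image cancel. By Cauchy's theorem and the symmetry of $T$, it remains to see that a closed path in $\Sigma\setminus T$ has winding number zero about every $\theta\in T$. This is clear if $\theta$ is not an interior point of $\Sigma$. If it is, then $\re z(\theta)\neq y_0$, since otherwise $z(\theta)\in K$ would lie above $z(0)\notin K$. The vertical segment from $z(\theta)$ to the real axis lies in $K$. Its preimage joins $\theta$ to $\pp\Sigma$ within $T$, and the claim follows.

An allowed path remains allowed when $(y_0,r)$ is changed slightly. So $B_{jk}$ is real analytic. For $y_0>b$ it agrees with \eqref{Bjk}, as the choice $\gamma=[0,\pi/2]$ shows. Thus \eqref{modes} continues $q_j$ analytically to $O^+$, and the continuation is harmonic.

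Now take $\gamma$ as in Lemma \ref{l-path}. There is $\delta>0$ such that $G(z(\theta))\geq\im\theta+2\delta$ on $\Gamma$, for all parameters near $(y_0,r)$. By \eqref{trig} and \eqref{beta}, for $k\leq j$ and $\theta\in\Gamma$,
$$
|\beta_j(z(\theta))P_k(\cos\theta)|\leq C(j+1)^{n-2}e^{-jG(z(\theta))+k\im\theta}\leq C(j+1)^{n-2}e^{-2\delta j}.
$$
Hence $|q_j|\leq Ce^{-\delta j}$ near $y$.

Let $O$ be a relatively compact domain in $O^+$ containing points to which (b) applies, with $B$ a bounded neighbourhood of $[K]$. For $x$ close enough to $[K]$, both sides of \eqref{kernel} are harmonic in $y\in O$. They agree on an open subset of $O$, hence on $O$. This proves (a) for $L\subset O^+$.

\medskip\noindent
(iii) The Faber polynomials of $-K$ are $(-1)^jF_j(-z)$. Applying (ii) to $-K$ and replacing $x,y$ by $-x,-y$, we get an expansion \eqref{kernel} with the same properties on
$$O^-=\{y:\ y_0-|\uy|\sinh G(t)<t\ \text{ for some }t<a\}.$$
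By the uniqueness in Lemma \ref{l-faber}, the two families of coefficients agree on $O^+\cap O^-$. By \eqref{hull}, $O^+\cup O^-$ is the complement of $\tK$.
\end{proof}

The same expansion continues potentials from infinity. For a compactly supported measure $\mu$ and large $|z|$, put
$$
C_\mu(z,\om)=\int\frac{d\mu(x)}{z-x_\om}.
$$

\begin{corollary}\label{c-potential}
Suppose that $C_\mu$ extends to a continuous function on $(\mC\setminus K)\times S^{n-1}$ that is holomorphic in $z$. Then $m_j(\om)=\int F_j(x_\om)\,d\mu(x)$ is $O(e^{\varepsilon j})$ for every $\varepsilon>0$, uniformly in $\om$, and
\begin{equation}\label{continuation}
\sum_{j=0}^\infty\int_{S^{n-1}}q_j(\om,y)\,m_j(\om)\,d\om
\end{equation}
is a harmonic function on $\mR^{n+1}\setminus\tK$ that equals $N*\mu$ near infinity.
\end{corollary}

\begin{proof}
We have $2\pi i\,m_j(\om)=\oint F_j(z)C_\mu(z,\om)\,dz$ over a large circle. Moving the contour to $\pp K_{\varepsilon/2}$ gives the bound. By Proposition \ref{p-kernel} (a), the series converges locally uniformly off $\tK$. By part (b), it equals $N*\mu$ for large $y_0$, and therefore outside a large ball.
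\end{proof}

A single potential shows that the hull cannot be reduced.

\begin{lemma}\label{l-extremal}
There is a compactly supported complex measure $\mu_K$ such that, for large $|z|$,
\begin{equation}\label{extremal}
C_{\mu_K}(z,\om)=\frac{\Phi'(z)}{\Phi(z)-\om_1-i\om_2}.
\end{equation}
The germ at infinity $v=\pp_{x_0}(N*\mu_K)$ has the following properties.\\
(a) If $v$ continues harmonically to the complement of a compact set $Y$, then $\max_Y\ell_g^\pm\geq0$ for all $g>0$.\\
(b) If $K'\supset K$ is admissible and $v$ continues harmonically to the complement of $[K']$, then $\tK\subset[K']$.
\end{lemma}

\begin{proof}
Since $E_j(z)=O(z^{-j-1})$, we can write, for large $|z|$,
$$
\frac{\Phi'(z)}{\Phi(z)-w}=\sum_jE_j(z)w^j=\sum_{0\leq k\leq m}p_{mk}\,w^kz^{-m-1}.
$$
Cauchy's estimates give $|p_{mk}|\leq CA^m$ for some $A$. For a harmonic polynomial $h$, put
$$
\Lambda(h)=\sum_{0\leq k\leq m}\frac{p_{mk}}{m!}\big(\pp_{x_0}^{m-k}(\pp_{x_2}-i\pp_{x_1})^kh\big)(0).
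$$
The derivatives of $h$ of order $m$ at $0$ are bounded by $(C_nm/\rho)^m\max_{|x|\leq\rho}|h|$. Hence $|\Lambda(h)|\leq C\max_{|x|\leq\rho}|h|$ for large $\rho$. By the Hahn--Banach theorem, $\Lambda$ is given by a measure $\mu_K$ on this ball. For every complex $\om$ with $(\om,\om)=1$, the polynomial $(x_\om)^m$ is harmonic, and $\Lambda((x_\om)^m)=\sum_kp_{mk}(\om_1+i\om_2)^k$. This proves \eqref{extremal}, for such complex $\om$ as well.

\medskip\noindent
(a) Multiplying $v$ by a cut-off function and applying $\Delta$, we find a measure $\nu$, supported in an arbitrarily small neighbourhood of $Y$, such that $v=N*\nu$ near infinity. Then $\nu-\pp_{x_0}\mu_K$ is the Laplacian of a compactly supported distribution, so it annihilates harmonic polynomials. Therefore $C_\nu=\pp_zC_{\mu_K}$ for large $|z|$. We use this for $\om=\om^g$, where
\begin{equation}\label{omegag}
\om^g=e_1\cosh g-ie_2\sinh g,\qquad\om^g_1+i\om^g_2=e^g,\qquad\re x_{\om^g}=x_0+x_2\sinh g .
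\end{equation}
By \eqref{extremal}, $\pp_zC_{\mu_K}(\cdot,\om^g)$ is meromorphic on $\mC\setminus K$ and has a pole at $t=\Psi(e^g)$. If $\ell_g^+<0$ on $Y$, we can arrange that $\re x_{\om^g}<t$ on the support of $\nu$. Then $C_\nu(\cdot,\om^g)$ is holomorphic near $[t,\infty)$, a contradiction. For $\ell_g^-$, use $-\om^g$ and the pole $\Psi(-e^g)$.

\medskip\noindent
(b) For real $\om$ we have $|\om_1+i\om_2|\leq1$, so Corollary \ref{c-potential} applies to $\mu_K$. Thus $v$ continues to the complement of $\tK$. The complement of $\tK\cup[K']$ is connected, since each of its points can be moved to infinity by increasing $|\ux|$. Hence the two continuations agree there, and $v$ continues to the complement of $Y=\tK\cap[K']$. Now apply (a) and Lemma \ref{l-exposed}.
\end{proof}

\begin{corollary}\label{c-radius}
Each inequality \eqref{hull} is an equality at some point of $\tK$. In particular, $\max_{\tK}|\ux|=2c$.
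\end{corollary}

\begin{proof}
Apply Lemma \ref{l-extremal} (a) with $Y=\tK$. Then divide by $\sinh g$ and let $g\to\infty$.
\end{proof}

We can now prove the first main result.

\begin{thmA}
Let $K$ be admissible. Every function monogenic in a neighbourhood of $\tK$ coincides near $[K]$ with $S[\varphi]$ for some $\varphi\in\cS(K)$.
Conversely, if $K'\supset K$ is admissible and every function monogenic in a neighbourhood of $[K']$ has such a representation, then $\tK\subset[K']$.
\end{thmA}

\begin{proof}
Let $u$ be harmonic on a neighbourhood $U$ of $\tK$, and let $\chi\in C_c^\infty(U)$ be equal to $1$ near $\tK$. Then $u=N*\mu$ near $\tK$, where $\mu$ is a constant multiple of $\Delta(\chi u)$. The support of $\mu$ lies in a compact set that depends only on $\chi$ and is disjoint from $\tK$. Integrating \eqref{kernel} against $\mu$, we see that $u$ has an expansion \eqref{expansion} with
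\begin{equation}\label{bound}
q_j=\int q_j(\cdot,y)\,d\mu(y),\qquad|q_j|\leq C_Ue^{-\delta j}\sup_U|u| .
\end{equation}
So $u=W[\psi]$ with $\psi\in\cH(K)$. The first assertion follows from Lemma \ref{l-reduction} (b) and (c).

For the converse, let $K''$ be the closed $\varepsilon$-neighbourhood of $K'$, which is admissible. Let $\cB$ be the Banach space of bounded monogenic functions on the interior of $[K'']$. By the hypothesis and Lemmas \ref{l-reduction} (a) and \ref{l-faber}, each $f\in\cB$ has a coefficient sequence $(q_j[f])$, which depends linearly on $f$. Thus $\cB$ is the union of the convex symmetric sets
$$
\cB_m=\{f\in\cB:\ |q_j[f]|\leq me^{-j/m}\text{ for all }j\}.
$$
Each $\cB_m$ is closed. Indeed, a convergent sequence in $\cB_m$ has a subsequence along which every $q_j$ converges, and one can pass to the limit in \eqref{expansion} on a fixed neighbourhood of $[K]$. By Baire's theorem, there are $C,\delta>0$ such that $|q_j[f]|\leq Ce^{-\delta j}\|f\|$ for all $f\in\cB$ and all $j$.

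For $y\notin[K'']$, the function $f_y=\cDb N(\cdot-y)$ belongs to $\cB$ and depends harmonically on $y$. Let $s_j(\om,y)$ be the scalar part of $q_j[f_y]$, and let $m_j$ be the moments of $\mu_K$ from Corollary \ref{c-potential}. Then
$$
-\sum_j\int_{S^{n-1}}s_j(\om,y)\,m_j(\om)\,d\om
$$
is harmonic on the complement of $[K'']$. The scalar part of $f_y$ is $-\pp_{y_0}N(\cdot-y)$. So, by uniqueness, $s_j=-\pp_{y_0}q_j$ for large $|y|$. By \eqref{continuation}, the series is a continuation of $v$. Lemma \ref{l-extremal} (b) gives $\tK\subset[K'']$, and we let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{c-open}
Let $D\subset\mC$ be a vertically convex domain. Let $f$ be monogenic on an open set that contains the hulls of all admissible subsets of $D$. Then $f=S[\varphi]$ on $[D]$ for some $\varphi$ slice monogenic on $D$.
\end{corollary}

\begin{proof}
Write $f=\cDb u$ with $u$ harmonic, and exhaust $D$ by admissible sets $K^m$, each lying in the interior of the next. By the preceding proof, $u=W[\psi_m]$ near $[K^m]$ with $\psi_m\in\cH(K^m)$. Expand $\psi_{m+1}-\psi_m=\sum F_ja_j$ in the Faber polynomials of $K^m$. By Lemma \ref{l-faber} and its proof, $\Pi_ja_j=0$. So each term is entire in $z$ and is annihilated by $W$. Subtracting a partial sum from $\psi_{m+1}$, we can arrange inductively that $\psi_{m+1}-\psi_m$ has $C^m$-norm at most $2^{-m}$ on $K^m\times S^{n-1}$. Then $\psi=\lim\psi_m$ is smooth on $D\times S^{n-1}$ and holomorphic in $z$, and $u=W[\psi]$. Take $\varphi=(\pp_z\psi)^\sharp$.
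\end{proof}

\section{The Radon transform}\label{s-radon}

The Radon transform of a potential is expressed by the function $C_\mu$. Put
$$\kappa=(1-n)\int_{\mR^{n-1}}(1+|s|^2)^{-(n+1)/2}\,ds .$$

\begin{lemma}\label{l-radon}
Let $\mu$ be a compactly supported $\mC_n$-valued measure and $u=N*\mu$. Then, for large $|z|$,
$$
R\big[(\pp_{x_0}-i\textstyle\sum_j\om_j\pp_{x_j})u\big](x_0,p,\om)=\kappa\,C_\mu(z,\om),\qquad R[\cDb u]=\kappa\,C_\mu^\sharp .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem and translation, it is enough to treat $u=N$. We have $\nabla N=(1-n)x|x|^{-n-1}$. In the integral over $(\ux,\om)=p$, the component of $\ux$ orthogonal to $\om$ contributes nothing, by symmetry. So the two transforms are $\kappa(x_0-ip)|z|^{-2}=\kappa/z$ and $\kappa(x_0-\om p)|z|^{-2}$. By \eqref{sharp}, the latter equals $\kappa(1/z)^\sharp$.
\end{proof}

This leads to the second main result.

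\begin{thmB}
Let $K$ be admissible. Every $f\in\cM_\infty(K)$ continues to a monogenic function on $\mR^{n+1}\setminus\tK$.
Conversely, if $K'\supset K$ is admissible and every $f\in\cM_\infty(K)$ continues to $\mR^{n+1}\setminus[K']$, then $\tK\subset[K']$.
\end{thmB}

\begin{proof}
Let $f\in\cM_\infty(K)$. Since $f$ is harmonic and vanishes at infinity, $f=N*\mu$ near infinity for a compactly supported measure $\mu$. Differentiating under the integral and using Lemma \ref{l-radon}, we get
$$(\pp_{x_0}-i\pp_p)R[f]=\kappa\,C_\mu$$
for large $|z|$. A slice monogenic function is harmonic in $(x_0,p)$. So the left-hand side extends to a smooth function on $(\mC\setminus K)\times S^{n-1}$ that is holomorphic in $z$. By Corollary \ref{c-potential}, $f$ continues harmonically to the complement of $\tK$. This set is connected, so the continuation is monogenic.

For the converse, let $f=\cDb(N*\mu_K)$. By Lemma \ref{l-radon} and \eqref{extremal}, $R[f]$ continues to a slice monogenic function on $\mC\setminus K$. Hence the real and imaginary parts of $f$ belong to $\cM_\infty(K)$. The scalar part of $f$ is $v$, and Lemma \ref{l-extremal} (b) applies.
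\end{proof}

We turn to operators. Let $A=(A_0,\dots,A_n)$ be bounded operators on a complex Banach space, not assumed to commute, and put $A_\om=A_0+i\sum_j\om_jA_j$. For a polynomial $u$ on $\mR^{n+1}$, let $u(A)$ be obtained by replacing each monomial with the symmetrized product of the corresponding operators. The monogenic functional calculus of \cite{jmp} concerns the case where $A_0=0$ and all $A_\om$ have purely imaginary spectrum.

\begin{corollary}\label{c-calculus}
Suppose that the spectrum of $A_\om$ lies in $K$ for every $\om\in S^{n-1}$. Then, for each neighbourhood $U$ of $\tK$, there is $C$ such that
\begin{equation}\label{calculus}
\|u(A)\|\leq C\sup_U|u|
\end{equation}
for all harmonic polynomials $u$. Consequently, the map $f\mapsto f(A)$ extends continuously from monogenic polynomials to all functions monogenic near $\tK$.
\end{corollary}

\begin{proof}
Expand $u$ as in \eqref{expansion}. By \eqref{axis}, $q_j=0$ for $j>\deg u$. Symmetrization sends $(x_\om)^m$ to $(A_\om)^m$, so $u(A)=\sum_j\int F_j(A_\om)q_j(\om)\,d\om$. The resolvent of $A_\om$ is bounded on $\pp K_\varepsilon$, uniformly in $\om$. Hence $\|F_j(A_\om)\|\leq C_\varepsilon e^{2\varepsilon j}$ for every $\varepsilon>0$, and \eqref{calculus} follows from \eqref{bound}. The last assertion follows from Runge's theorem for monogenic functions \cite{bds}.
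\end{proof}

\begin{remark}{\rm
The hull is already needed for matrices. By Hilbert's lemniscate theorem, there are a real monic polynomial $P$ of some degree $m$ and $\lambda>0$ with $K\subset\{|P|\leq\lambda^m\}\subset K_\varepsilon$. Let $A_0$ be the diagonal matrix of the zeros of $P$ and $Q$ the cyclic permutation matrix. Put $A_1=-i\lambda Q$, $A_2=\lambda Q$, and $A_j=0$ for $j>2$. Then
$$\det(z-A_\om)=P(z)-\lambda^m(\om_1+i\om_2)^m ,$$
so the spectrum of $A_\om$ lies in $K_\varepsilon$ for real $\om$. On the other hand, $|P|\leq\lambda^me^{mG}$, so $A_{\om^g}$ has a real eigenvalue at least $\Psi(e^g)$. Suppose that \eqref{calculus} holds for all neighbourhoods of a compact set $Y$. Applying it to the Taylor polynomials of $\exp(sx_{\om^g})$ and letting $s\to\infty$, we get $\max_Y\ell_g^+\geq0$ for all $g>0$. The same argument applies to $\ell_g^-$.}
\end{remark}

\section{The range of the dual Radon transform}\label{s-range}

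We first describe the range for an arbitrary admissible set.

\begin{proposition}\label{p-range}
A monogenic germ $f$ at $[K]$ belongs to $S(\cS(K))$ if and only if it has an expansion \eqref{expansion}.
\end{proposition}

\begin{proof}
Necessity follows from Lemmas \ref{l-reduction} (a) and \ref{l-faber}. Conversely, let $f=W[\psi]$ be monogenic. Choose $\chi\in\cH(K)$ with $2\pp_z\chi=\psi$, and put $u=W[\chi]$ and $h=\cD u$. Then $f=\cDb u+h$, and $\cDb u$ is in the range by Lemma \ref{l-reduction} (b).

The function $h=W[(1+i\om)\pp_z\chi]$ is monogenic, and $2\pp_{x_0}h=\cD f=0$. Let $(q_j)$ be its coefficient sequence. By \eqref{axis}, for a spherical harmonic $Y$ of degree $k$, the function $\sum_jF_j\int q_jY\,d\om$ is a polynomial of degree at most $k$. So $q_j$ is a spherical harmonic of degree $j$, which we regard as a homogeneous polynomial. The Funk--Hecke formula gives
$$
W[F_jq_j](x)=\Big(\frac{i}{2c}\Big)^j\frac{j!\,\Gamma(n/2)}{\Gamma(j+n/2)}\,q_j(\ux).
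$$
Thus $h$ is monogenic in a cylinder $|\ux|<2ce^\delta$. This cylinder contains $\tK$, so $h$ is in the range by Theorem A.
\end{proof}

By Lemma \ref{l-reduction} (a), the range is contained in $\cM(\hK)$. The set $\hK$ cannot be enlarged. Indeed, let $\xi\notin\hK$, and choose $\om'\in S^{n-1}$ with $s=\xi_{\om'}\notin K$. By \eqref{faber}, the function $u=(s-x_{\om'})^{-1}$ has the coefficient sequence $E_j(s)\Pi_j(\cdot,\om')$. So the rational function $\cDb u$ is in the range, and it has a pole at $\xi$.

To prove Theorem C we use the following case of the fundamental principle of Ehrenpreis and Palamodov \cite{ehrenpreis,palamodov}. Let $Z\subset\mC^{n+1}$ be open and convex, let $Z'\subset Z$ be compact and convex, and put $H(\zeta)=\max_{\xi\in Z'}\re(\xi,\zeta)$. Then $\Delta=\sum_{j=0}^n\pp_{\xi_j}^2$ is surjective on the holomorphic functions in $Z$. Moreover, each holomorphic solution of $\Delta u=0$ in $Z$ has the form
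\begin{equation}\label{ehrenpreis}
u(\xi)=\int_Ve^{(\xi,\zeta)}\,dm(\zeta)\quad(\xi\in Z'),\qquad\int_Ve^{H}\,d|m|<\infty ,
\end{equation}
for a measure $m$ on the cone $V=\{\zeta\in\mC^{n+1}:(\zeta,\zeta)=0\}$.

\begin{thmC}
Let $K$ be admissible. Then $S$ maps $\cS(K)$ onto $\cM(\hK)$ if and only if $K$ is a filled ellipse or a segment.
\end{thmC}

\begin{proof}
The condition on $K$ means that $\Psi(w)=cw+c_0+c_1w^{-1}$.

\medskip\noindent
(i) Suppose that $S$ is onto. Fix $g>0$, put $t=\Psi(e^g)$, and let $\om^g$ be as in \eqref{omegag}. We claim that $\xi_{\om^g}=t$ for some $\xi\in\hK$.

If not, then $\cDb(t-x_{\om^g})^{-1}$ belongs to $\cM(\hK)$. Its scalar part $(t-x_{\om^g})^{-2}$ is therefore equal to $W[\psi]$ for some $\psi\in\cH(K)$. Put
$$\psi_k(z)=\int_{S^{n-1}}\psi(z,\om)(\om_1+i\om_2)^k\,d\om .$$
These functions are uniformly bounded near $K$, so the numbers $a_k(\psi_k)$ are bounded. By \eqref{axis} with $Y=(x_1+ix_2)^k$, the difference $\psi_k(z)-e^{kg}(t-z)^{-2}$ is a polynomial of degree less than $k$. Using \eqref{faber} and $\Phi(t)=e^g$, we find
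$$
a_k(\psi_k)=-e^{kg}E_k'(t)=(k+1)\frac{\Phi'(t)^2}{\Phi(t)^2}-\frac{\Phi''(t)}{\Phi(t)} .
$$
This is unbounded, and the claim follows.

For such a point $\xi$, define $p(e^{i\theta})=\xi_\om$ with $\om=e_1\cos\theta+e_2\sin\theta$. Then $p(w)$ is a linear combination of $w$, $1$ and $w^{-1}$. It maps the unit circle into $K$, and $p(e^g)=t$. The function $G(p(w))-\log|w|$ is subharmonic and bounded above in $|w|>1$. It vanishes on the unit circle and at $w=e^g$, so it vanishes identically. Thus $|\Phi(p(w))|=|w|$ for $|w|>1$. Since $\Phi(p(e^g))=e^g$, we conclude that $\Psi=p$.

\medskip\noindent
(ii) Suppose that $\Psi(w)=cw+c_0+c_1w^{-1}$, and let $f\in\cM(\hK)$. Then $\hK$ is convex, so $f$ is holomorphic on a convex neighbourhood $Z$ of $\hK$. For small $\varepsilon>0$, the convex set $Z'=\widehat{K_\varepsilon}$ lies in $Z$. As in Lemma \ref{l-reduction} (c), $f=\cDb u$ with $u$ holomorphic and $\Delta u=0$ in $Z$. We represent $u$ by \eqref{ehrenpreis} and expand each exponential.

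Let $\zeta\in V$ with $\lambda=\zeta_0\neq0$. Then $\zeta=\lambda(1,i\om^*)$ with $(\om^*,\om^*)=1$. We can write $\om^*=\eta\cosh g+i\eta'\sinh g$, where $g\geq0$ and $\eta,\eta'\in\mR^n$ are orthonormal. The reproducing property of $\Pi_j$ continues analytically to $\om^*$. Hence
\begin{equation}\label{exponential}
e^{(x,\zeta)}=\sum_ja_j(e^{\lambda z})F_j(x_{\om^*})=\sum_jW[F_jq_j^\zeta](x),\qquad q_j^\zeta=a_j(e^{\lambda z})\,\Pi_j(\cdot,\om^*).
\end{equation}
By \eqref{trig}, $|\Pi_j(\om,\om^*)|\leq C(j+1)^{n-1}e^{jg}$. By \eqref{coeff},
$$
|a_j(e^{\lambda z})|\leq e^{-j(g+\varepsilon)}\max_{|w|=e^\varepsilon}\big|e^{\lambda\Psi(we^g)}\big| .
$$
Fix $w$ with $|w|=e^\varepsilon$. Because of the form of $\Psi$, there is $\xi\in\mC^{n+1}$ with $\xi_0=c_0$ and $\uxi\in\mC\eta+\mC\eta'$ such that
$$\xi_{\eta\cos\theta+\eta'\sin\theta}=\Psi(we^{-i\theta}),\qquad\im\theta\geq0 .$$
For real $\theta$ these values lie on $\pp K_\varepsilon$. Since $K_\varepsilon$ is convex, $\xi\in Z'$. Taking $\theta=ig$, we get $\lambda\Psi(we^g)=(\xi,\zeta)$, whose real part is at most $H(\zeta)$. Therefore
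\begin{equation}\label{qzeta}
|q_j^\zeta|\leq C(j+1)^{n-1}e^{-\varepsilon j}e^{H(\zeta)} .
\end{equation}
The entire function $\lambda\mapsto a_j(e^{\lambda z})$ vanishes to order $j$ at $0$, so $q_j^\zeta$ extends continuously to all $\zeta\in V$. The points with $\zeta_0\neq0$ are dense in $V$. Hence \eqref{qzeta} holds on $V$, and so does the expansion of $e^{(x,\zeta)}$ in \eqref{exponential} for $x$ near $[K]$.

Integrating against $m$, we see that $u$ has an expansion \eqref{expansion} with the coefficient sequence $\int q_j^\zeta\,dm(\zeta)$. By Lemmas \ref{l-faber} and \ref{l-reduction} (b), $f\in S(\cS(K))$.
\end{proof}

\end{document}
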